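# Unmeasured Confounding in Sequential Decision Making: The Exact Identified Set for the Effect of a Decision on All Future Jobs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a stochastic service system, a decision about one job changes the decisions and outcomes of the jobs that follow. The sum of these lag effects governs how long-run performance responds to a change in policy. We determine exactly what observational data reveal about this total effect when decisions are confounded. The record may be any stationary ergodic process with summable dependence. The hidden confounder may have any dimension, memory, and feedback, and it changes the odds of each decision by a factor of at most $\Gamma$. For every $\Gamma>1$, the identified set is, up to its boundary, an explicit ellipsoid centered at zero. Confounding therefore never compounds beyond a finite bound, yet arbitrarily weak confounding conceals the sign of the effect. A single scalar, the net sequential bias, accounts for the loss: when it is zero, the set shrinks at rate $\Gamma-1$. At a long horizon $H$, a confounder with partial $R^2$ equal to $\epsilon$ has effective strength $\epsilon H/(2+\epsilon H)$, and we derive the sharp limiting set. In a queue with spare capacity $\Delta$, confounding of order $\Delta$ is necessary and sufficient to reverse the effect of an admission over the queue's relaxation time.

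## 1 Introduction

Many decisions are made for one unit after another within a shared system. A triage physician routes patients, a transplant team accepts or declines organs, and a judge rules on a docket. Each decision can reach later units by using up capacity or by changing how the decision-maker behaves next. David, Cochran, and Zayas-Cabán (2023) call this influence *sequential bias*. They measure it with lag effects, which describe how the decision for job $k$ affects job $k+\ell$.

Their purpose in measuring lag effects is to improve decisions. For that purpose the relevant quantity is the sum over all lags, which we call the *total effect*. It is the externality of a decision together with its direct effect, and it is the gradient of long-run performance with respect to the decision rule.

Learning the total effect from observational data raises two difficulties. First, decisions respond to things that are not recorded, such as fatigue or a sense of how the day is going. These factors persist and are themselves changed by earlier decisions. David et al. list unobserved common causes among the main limitations of their approach. Second, the usual remedy of a sensitivity analysis scales poorly. Adding up bounds for individual lags gives an infinite bound, and existing infinite-horizon bounds restrict the confounder's memory.

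In this paper, we solve the sensitivity problem for the total effect without restricting memory. For a scalar outcome and any $\Gamma>1$, the sharp bounds are

$$\pm\,\sigma\,\sqrt{v+\frac{(\Gamma-1)^2}{\Gamma}(v-3)},\qquad v=E\left[\frac{1}{e(1-e)}\right],$$

where $e$ is the recorded propensity score and $\sigma^2$ is the long-run variance of the outcome (Theorem 1). The interval is finite however long the confounder persists. It is also symmetric about zero and does not collapse as $\Gamma\downarrow1$. Under the weakest confounding, then, the record cannot say whether a small policy change helps or harms in the long run.

We then show what restores a conclusion. One option is to specify the net effect of a decision on later decisions, beyond what the record explains. Corollary 1 gives the sharp set for each value of this parameter. The other option is to limit the horizon. Theorem 2 gives a bound at every horizon, and Theorem 3 shows that its limiting form is sharp when confounding is weak and the horizon is long.

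Section 2 reviews related work. Section 3 sets out the causal model, and Section 4 presents the identification results. Section 5 applies them to a queue, and Section 6 concludes. Longer proofs are in the Appendix.

## 2 Literature Review

### 2.1 Lag Effects and Policy Gradients

Effects of one decision, with later decisions left to follow their natural course, appear in the study of micro-randomized trials (Boruvka et al. 2018; Qian et al. 2021) and time series experiments (Bojinov and Shephard 2019). David et al. (2023) adapt them to service systems with a random number of jobs. Sums of such effects underlie the estimators of Farias et al. (2022), the policy gradients for queues in Li et al. (2023), and the infinitesimal policy effects of Lai and Wager (2026). All of these works rely on randomization or sequential ignorability.

### 2.2 Sensitivity Analysis for Sequential Decisions

We use the marginal sensitivity model of Tan (2006), whose sharp bounds for a single decision are due to Dorn and Guo (2023). For a fixed number of periods, Tan (2023) characterizes sharp bounds for static regimes through convex optimization. Bonvini et al. (2022) bound marginal structural models, and Shen et al. (2026) characterize sharp bounds for incremental effects over two periods.

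For long horizons, Kallus and Zhou (2020), Bruns-Smith (2021), and Bruns-Smith and Zhou (2023) work with forms of memoryless confounding. Namkoong et al. (2020) show that bias in policy values can grow exponentially, and they obtain bounds when a single decision is confounded. Kausik et al. (2022) show that methods built for memoryless confounders can fail when the confounder has memory. We know of no earlier sharp bound for the total effect under persistent confounding with feedback.

### 2.3 Time Series and Feedback Communication

Three ideas from other fields shaped our arguments. First, sums of lag coefficients are known to be fragile in linear models (Sims 1972; Faust and Leeper 1997). Linear systems with the same spectrum can have different impulse responses (Lippi and Reichlin 1994), and the spectrum bounds those responses (Plagborg-Møller and Wolf 2022). These results concern second moments. Our problem requires reproducing the entire law of a nonlinear process with binary decisions, while restricting the confounding of every decision.

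Second, the upper bound in Theorem 1 is a fluctuation–response inequality of the kind in Dupuis et al. (2016) and Dechant and Sasa (2020). The main content of the theorem is that this bound is attained, for every record and every $\Gamma>1$.

Third, our worst-case confounder uses the posterior matching recursion of Shayevitz and Feder (2011), which generalizes the feedback codes of Horstein (1963) and Schalkwijk and Kailath (1966). Its use for causal identification appears to be new.

## 3 Causal Framework

### 3.1 Notation

Our conventions are as follows.

- A stationary variable written without a job index is its value at $k=0$.
- $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the $L_2$ norm and inner product. For a random vector $D$, $\langle m,D\rangle=E[mD]$.
- $\phi$ and $\Phi$ are the standard normal density and distribution function.
- For a positive semidefinite matrix $S$, $\mathcal E(S)=\{x:(c'x)^2\le c'Sc\text{ for all }c\}$. In one dimension this is $[-\sqrt S,\sqrt S]$.

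We repeatedly use the following fact. If the entries of $D$ lie in a Hilbert space of random variables, then $m\mapsto\langle m,D\rangle$ maps the ball $\|m\|^2\le r$ onto $\mathcal E(rE[DD'])$. It maps the open ball onto the relative interior of this ellipsoid.

### 3.2 Setting

Job $k\in\mathbb Z$ has characteristics $X_k$ in a Polish space, a decision $A_k\in\{0,1\}$, and an outcome $Y_k\in\mathbb R^d$. The characteristics may include arrival times and congestion, and the outcome may include the decision itself. We call $Z=(X_k,A_k,Y_k)_{k\in\mathbb Z}$ the *record*.

Let $\mathcal F_k$ be generated by $X_k$ and the record of all earlier jobs. Put
$$e_k=P(A_k=1\mid\mathcal F_k),\qquad \mathcal P_k=E[\,\cdot\mid\mathcal F_{k+1}]-E[\,\cdot\mid\mathcal F_k].$$

**Assumption 1 (Stationarity and positivity).** The record is stationary and ergodic, $\|Y\|<\infty$, and $e_k\in[\delta,1-\delta]$ for some $\delta>0$.

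**Assumption 2 (Summable dependence).** $\sum_{\ell\ge0}\|\mathcal P_0Y_\ell\|<\infty$, and $E[Y_0\mid\mathcal F_{-k}]\to E[Y_0]$ as $k\to\infty$.

Assumption 2 is the condition of Hannan (1973). Both assumptions hold throughout. We need neither a Markov property nor independent panels.

Let $\mathcal H$ be the Hilbert space of square-integrable, $\mathcal F_1$-measurable variables $m$ with $E[m\mid\mathcal F_0]=0$. Each $m\in\mathcal H$ is the orthogonal sum of a decision part $m^A=E[m\mid\mathcal F_0,A_0]$ and a remainder $m^N$. The decision parts are exactly the variables $g(A-e)$ with $g\in L_2(\mathcal F_0)$.

For $\gamma\in[0,1]$, define
$$D(\gamma)=\sum_{\ell\ge0}\gamma^\ell\,\mathcal P_0Y_\ell .$$
Let $\Sigma_A(\gamma)$ and $\Sigma_N(\gamma)$ be the covariance matrices of $D(\gamma)^A$ and $D(\gamma)^N$. We omit the argument when $\gamma=1$. Expanding each outcome in its projections $\mathcal P_j$ shows that
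$$\Sigma:=\Sigma_A+\Sigma_N=E[DD']=\sum_{\ell\in\mathbb Z}\operatorname{Cov}(Y_0,Y_\ell),$$
the long-run covariance matrix of the outcomes.

### 3.3 Causal Model

**Definition 1 (Causal model).** A causal model is a jointly stationary process $(Z,U)$ in which $Z$ has the law of the record and $U_k$ takes values in some Polish space. Let $\mathcal G_k=\mathcal F_k\vee\sigma(U_j:j\le k)$ and $\pi_k=P(A_k=1\mid\mathcal G_k)$. The mechanisms of the model are two Markov kernels: the law of $A_k$ given $\mathcal G_k$, and the law of $(Y_k,X_{k+1},U_{k+1})$ given $\mathcal G_k$ and $A_k$. The potential outcome $Y_{k+\ell}(a)$ is generated by setting $A_k=a$ and keeping all other mechanisms.

This is a stationary form of the model of David et al., with a hidden parent added to every variable. The hidden state may persist indefinitely and may respond to past decisions and outcomes.

**Definition 2 (Strength of confounding).** The class $\mathcal M(\Gamma)$ consists of the causal models with
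$$\Gamma^{-1}\le\frac{\pi_k/(1-\pi_k)}{e_k/(1-e_k)}\le\Gamma\quad\text{almost surely.}$$
The partial $R^2$ of the confounder with the decision is $\rho_k=\operatorname{Var}(\pi_k\mid\mathcal F_k)/\{e_k(1-e_k)\}$.

Sequential ignorability given the record is the case $\Gamma=1$.

### 3.4 Lag Effects

Fix a bounded weight $\omega_0$ that is $\mathcal F_0$-measurable and not almost surely zero, and let $\omega_k$ be its shift. The choice $\omega=1$ gives average effects. Other choices give subgroup effects, or overlap-weighted effects like those in Theorem 3 of David et al.

**Definition 3 (Lag, discounted, and total effects).**
$$\theta_\ell=E[\omega_0\{Y_\ell(1)-Y_\ell(0)\}],\qquad \theta(\gamma)=\sum_{\ell\ge0}\gamma^\ell\theta_\ell,\qquad\theta=\sum_{\ell\ge0}\theta_\ell ,$$
where the intervention is on job $0$. The total effect $\theta$ is defined when its series converges absolutely.

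We call $H=1/(1-\gamma)$ the horizon. If a shift ends after each job independently with probability $1-\gamma$, then $\theta(\gamma)$ is the effect on the random number of jobs left in the shift.

Introduce
$$\eta_k=\frac{\omega_k(A_k-\pi_k)}{\pi_k(1-\pi_k)},\qquad\alpha_k=\frac{\omega_k(A_k-e_k)}{e_k(1-e_k)},\qquad \bar v=\|\eta\|^2,\qquad v=\|\alpha\|^2 .$$
Definition 1 gives $E[Y_\ell(a)\mid\mathcal G_0]=E[Y_\ell\mid\mathcal G_0,A_0=a]$, so $\theta_\ell=E[\eta_0Y_\ell]$.

The variable $\eta_k$ is also the score for replacing $\pi_k$ by $\pi_k+\lambda\omega_k$. If this change is applied to jobs $0,\dots,n$, the derivative of $E[Y_n]$ at $\lambda=0$ is $\theta_0+\dots+\theta_n$. In this sense $\theta$ is the long-run policy gradient.

An analyst who assumes ignorability uses $\alpha$ in place of $\eta$. The result is the *nominal* effect $\theta^\circ(\gamma)=\langle\alpha,D(\gamma)\rangle$, with $\theta^\circ=\theta^\circ(1)$.

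### 3.5 Representation

Define
$$v_\Gamma=v+\frac{(\Gamma-1)^2}{\Gamma}\,\big(v-3E[\omega^2]\big).$$
Since $v\ge4E[\omega^2]$, we have $v_\Gamma>v$ whenever $\Gamma>1$.

**Lemma 1 (One decision).** In $\mathcal M(\Gamma)$, $\bar v\le v_\Gamma$ and $\rho\le\{(\Gamma-1)/(\Gamma+1)\}^2$. Moreover, $\bar v=v_\Gamma$ if the odds ratio in Definition 2 takes only the values $\Gamma^{\pm1}$.

**Proof.** Given $\mathcal F_0$, the variable $\pi$ has mean $e$ and lies between
$$\pi^-=\frac{e}{1+(\Gamma-1)(1-e)}\quad\text{and}\quad\pi^+=\frac{\Gamma e}{1+(\Gamma-1)e}.$$
The conditional mean of a convex function of $\pi$ is largest under the law on these two points. With $y=(\Gamma-1)^2e(1-e)$, that law gives
$$\rho=\frac{y}{\Gamma+y},\qquad E\left[\frac1{\pi(1-\pi)}\,\Big|\,\mathcal F_0\right]=\frac1{e(1-e)}+\frac{(\Gamma-1)^2}{\Gamma}\left\{\frac1{e(1-e)}-3\right\}.$$
The claims follow from $y\le(\Gamma-1)^2/4$ and $\bar v=E[\omega^2/\{\pi(1-\pi)\}]$. ∎

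The next lemma reduces the influence of a confounder to one element of $\mathcal H$, namely
$$M(\gamma)=\sum_{j\ge0}\gamma^j\,\mathcal P_0\eta_{-j}.$$
For $\gamma<1$, put $W_k=\sum_{j\ge0}\gamma^j\eta_{k-j}$ and $R_k=W_{k-1}-E[W_{k-1}\mid\mathcal F_k]$.

**Lemma 2 (Representation).** For a model in $\mathcal M(\Gamma)$, $\gamma<1$, and $g\in L_2(\mathcal F_0)$,
$$\theta(\gamma)=\langle M(\gamma),D(\gamma)\rangle,\tag{1}$$
$$(1-\gamma^2)\|R\|^2=\bar v-\|M(\gamma)\|^2,\tag{2}$$
$$\langle M(\gamma)-\alpha,\ g(A-e)\rangle=\gamma E[gR(\pi-e)].\tag{3}$$
If $\sum_j\|\mathcal P_0\eta_{-j}\|<\infty$, then the total effect is defined and (1) also holds at $\gamma=1$.

**Proof.** Because $E[\eta_0\mid\mathcal F_0]=0$ and $Y_\ell$ is $\mathcal F_{\ell+1}$-measurable,
$$\theta_\ell=\sum_{j=0}^\ell\langle\mathcal P_j\eta_0,\mathcal P_jY_\ell\rangle=\sum_{j=0}^\ell\langle\mathcal P_0\eta_{-j},\mathcal P_0Y_{\ell-j}\rangle .$$
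Summing this convolution gives (1) and the final claim.

Next, $M(\gamma)=\mathcal P_0W_0$. Writing $W_0-E[W_0\mid\mathcal F_0]$ in two ways gives
$$\eta_0+\gamma R_0=M(\gamma)+R_1.\tag{4}$$
The terms on the left are orthogonal, since $R_0$ is $\mathcal G_0$-measurable and $E[\eta_0\mid\mathcal G_0]=0$. The terms on the right are orthogonal, since $E[R_1\mid\mathcal F_1]=0$. Taking norms gives (2).

For (3), take the inner product of (4) with $g(A-e)$. Then use $E[\eta(A-e)\mid\mathcal F_0]=\omega=E[\alpha(A-e)\mid\mathcal F_0]$ and $E[A-e\mid\mathcal G_0]=\pi-e$. ∎

## 4 Identification

### 4.1 The Total Effect

Let $\mathcal I(\Gamma)$ be the set of total effects of the models in $\mathcal M(\Gamma)$ for which the total effect is defined. Then $\mathcal I(1)=\{\theta^\circ\}$.

**Theorem 1 (Identified set).** For every $\Gamma>1$, the set $\mathcal I(\Gamma)$ is contained in the ellipsoid $\mathcal E(v_\Gamma\Sigma)$ and contains its relative interior.

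The proof is in Appendix C. Three consequences deserve comment.

First, the bound is finite with no assumption on how the hidden state mixes. It depends on the record only through the propensity score, the weight, and the long-run covariance.

Second, $\theta^\circ=\langle\alpha,D\rangle$ lies in $\mathcal E(v\Sigma)$, and $v<v_\Gamma$. Hence, for every $\Gamma>1$, one model in $\mathcal M(\Gamma)$ has total effect exactly $0$ and another has total effect exactly $-\theta^\circ$. Both generate the same record, so no amount of data can rule them out.

Third, this discontinuity at $\Gamma=1$ comes from summing over lags. Since $\|\eta-\alpha\|^2=\bar v-v$, the bias at any one lag is at most $(v_\Gamma-v)^{1/2}$ times the standard deviation of a scalar outcome. Estimates at a fixed lag, such as those of David et al., therefore degrade continuously in $\Gamma$.

### 4.2 Net Sequential Bias

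The variable $\alpha_\ell$ is the weighted part of decision $\ell$ that the recorded history does not predict. Treating it as an outcome, define the *net sequential bias*
$$\chi=\frac1v\sum_{\ell\ge1}E[\omega_0\{\alpha_\ell(1)-\alpha_\ell(0)\}]=\frac1v\sum_{\ell\ge1}E[\eta_0\alpha_\ell].$$
When $\omega=1$ and $e$ is constant, $\chi$ is the expected change in the number of later jobs treated because the current job was treated.

**Corollary 1 (Sharp set given sequential bias).** Let $\Gamma>1$ and $(1+\chi)^2v<v_\Gamma$. Consider the models in $\mathcal M(\Gamma)$ in which both series converge absolutely and the net sequential bias equals $\chi$. Their total effects form a set whose closure is
$$(1+\chi)\theta^\circ+\mathcal E\Big(\{v_\Gamma-(1+\chi)^2v\}\,\{\Sigma-\theta^\circ\theta^{\circ\prime}/v\}\Big).$$

**Proof.** Apply Theorem 1 to the outcome $(Y_k,\alpha_k)$. This leaves the filtration unchanged and replaces $D$ by $(D,\alpha)$. The total effect on the last coordinate is $(1+\chi)v$. So the attainable pairs include $\langle m,(D,\alpha)\rangle$ for every $m\in\mathcal H$ with $\|m\|^2<v_\Gamma$, and every attainable pair has this form with $\|m\|^2\le v_\Gamma$.

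Fixing $\chi$ means that $m=(1+\chi)\alpha+m^\perp$ with $m^\perp$ orthogonal to $\alpha$. The projection of $D$ orthogonal to $\alpha$ has covariance $\Sigma-\theta^\circ\theta^{\circ\prime}/v$, which gives the result. ∎

At $\chi=0$ the set is centered at the nominal effect and has width of order $\Gamma-1$, whatever the memory of the confounder. A memoryless confounder, for which $(U_j)_{j\le0}$ is independent of the record given $\mathcal F_1$, has $\chi=0$ automatically. Without such a restriction, $\chi$ can take any value in $[-2,0]$ for every $\Gamma>1$. Sequential bias is thus the parameter that a sensitivity analysis for long-run effects must specify alongside $\Gamma$.

### 4.3 Finite Horizons

**Theorem 2 (Bound at every horizon).** Let $\gamma\in[0,1)$, and consider a model in $\mathcal M(\Gamma)$ with $\rho\le\epsilon$ almost surely. By Lemma 1, one may always take $\epsilon=\{(\Gamma-1)/(\Gamma+1)\}^2$. Put
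$$t=\frac{\gamma^2\epsilon}{1-\gamma^2+\gamma^2\epsilon}.$$
Then
$$\theta(\gamma)\in(1-t)\,\theta^\circ(\gamma)+\mathcal E\Big(\{v_\Gamma-(1-t)v\}\,\{t\Sigma_A(\gamma)+\Sigma_N(\gamma)\}\Big).$$

**Proof.** Write $M=M(\gamma)$. By the Cauchy–Schwarz inequality, the right side of (3) is at most $\gamma\sqrt\epsilon\,\|R\|\,\|g(A-e)\|$ in absolute value. Taking the supremum over $g$ and using (2) gives
$$\|M^A-\alpha\|^2\le\frac{t}{1-t}\,(\bar v-\|M\|^2).\tag{5}$$
For $t>0$, completing the square shows that (5) is equivalent to
$$t^{-1}\|M^A-(1-t)\alpha\|^2+\|M^N\|^2\le\bar v-(1-t)v .$$
Hence
$$M=(1-t)\alpha+\sqrt t\,m^A+m^N\quad\text{for some }m\in\mathcal H\text{ with }\|m\|^2\le\bar v-(1-t)v.\tag{6}$$
For $t=0$, (6) follows directly from (5) and (2). Substituting (6) into (1) and using $\bar v\le v_\Gamma$ completes the proof. ∎

At $\gamma=0$ this is an omitted variable bound of the form given by Chernozhukov et al. (2022). For fixed $\epsilon>0$, it tends to the ellipsoid of Theorem 1 as $\gamma\to1$. The next theorem shows that the transition between the two is described exactly by $t$. It requires only a bound on the *average* partial $R^2$.

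**Theorem 3 (Sharp transition).** Fix $\Gamma>1$. Let $\gamma_n\uparrow1$ and $\epsilon_n\to0$, with $\epsilon_n/(1-\gamma_n^2)\to\kappa\in[0,\infty]$. Put $t=\kappa/(1+\kappa)$, with $t=1$ if $\kappa=\infty$. Let $\mathcal I_n$ be the set of values of $\theta(\gamma_n)$ over the models in $\mathcal M(\Gamma)$ with $E[\rho]\le\epsilon_n$. Then, in Hausdorff distance,
$$\mathcal I_n\ \to\ (1-t)\,\theta^\circ+\mathcal E\big(tv\,\{t\Sigma_A+\Sigma_N\}\big).$$

The proof is in Appendix D. In terms of the horizon, $t$ is the limit of $\epsilon H/(2+\epsilon H)$. For a scalar outcome and finite $\kappa$, the limiting set excludes zero exactly when
$$(\theta^\circ)^2>v\{\kappa^2\Sigma_A+\kappa(1+\kappa)\Sigma_N\}.$$
Because $(\theta^\circ)^2\le v\Sigma_A$, this fails for every record once $\kappa\ge1$, that is, once $\epsilon H\ge2$ in the limit.

### 4.4 The Least Favorable Confounder

Both sharpness results rest on one construction. Its aim is to bring $M(\gamma)$ close to a prescribed target.

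Fix a bounded $M^*\in\mathcal H$ with $s:=v-\|M^*\|^2>0$. Put $b=\alpha-M^*$, and let $b_k$ be its shift. For $L\ge1$, let
$$h(u)=\begin{cases}u,&|u|\le L,\\ \operatorname{sign}(u)\,\phi(L)/\{1-\Phi(L)\},&|u|>L.\end{cases}$$
For $|x|\sup|h|<1$, define the increasing bijection
$$T_x(u)=\Phi^{-1}\left(\int_{-\infty}^u\{1+xh(w)\}\phi(w)\,dw\right).$$
It maps the density $(1+xh)\phi$ to $\phi$. Finally, for $\gamma\in(0,1]$ and $p\in(0,1)$, put
$$\bar\gamma=\gamma(1-p),\qquad\beta=\{(1-\bar\gamma^2)/s\}^{1/2}.$$

The hidden state $U_k$ is a standard normal scalar, and the system evolves in two steps.

1. Draw $(A_k,Y_k,X_{k+1})$ from its recorded conditional law given $\mathcal F_k$, reweighted by $1+\beta b_kh(U_k)$.
2. Set $U_{k+1}=T_{\beta b_k}(U_k)$, except that with probability $p$ it is drawn afresh.

The first step lets the hidden state influence the system. The second removes whatever the record has just revealed about that state, so that $U_k$ stays independent of the recorded past and the law of the record is unchanged.

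When $b$ is a positive multiple of $A-e$, the construction has a behavioral reading. The decision-maker has a persistent inclination to treat, which alone would create streaks. Each treatment also lowers that inclination slightly, as in the gambler's fallacy studied by Chen et al. (2016). The two tendencies cancel in the record but not under intervention.

**Lemma 3 (Realization).** Fix $M^*$ and $L$, and let $\bar\gamma\to1$. For $\bar\gamma$ close enough to $1$, the construction defines a causal model with the following properties.

1. $|\pi-e|\le C_L\beta$ and $\rho\le\beta^2E[(b^A)^2\mid\mathcal F_0]$ almost surely.
2. $\sum_j\|\mathcal P_0\eta_{-j}\|<\infty$.
3. For each $m\in\mathcal H$, $\limsup|\langle M(\gamma)-M^*,m\rangle|\le Cr_L\|m\|$.

Here $r_L\to0$ as $L\to\infty$, and $C$ does not depend on $L$ or $m$.

The proof is in Appendix B.

### 4.5 Estimation

The sets above depend only on the law of the record, so estimating them requires no model for the confounder. Suppose, for example, that $X_k$ takes finitely many values and is an irreducible, aperiodic Markov state for the record, with $\omega_k$ a function of $X_k$. Let $F$ solve the linear system
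$$F(x)=E[Y_0-E[Y]+\gamma F(X_1)\mid X_0=x],\qquad E[F(X_0)]=0.$$
Then $D(\gamma)=Y_0-E[Y]+\gamma F(X_1)-F(X_0)$, the temporal-difference residual. The quantities $v_\Gamma$, $\theta^\circ(\gamma)$, $\Sigma_A(\gamma)$, and $\Sigma_N(\gamma)$ are continuous functions of finitely many one-step moments. By the ergodic theorem, their plug-in estimates from a single trajectory are consistent.

## 5 Case Study

Consider admission to a single-server queue. In the record, the admissions $A_k$ are independent fair coin flips, so the data look like a perfectly randomized experiment. The service indicators $S_k$ are independent of the admissions and of each other, with success probability $\mu=1/2+\Delta\in(1/2,1)$. The stationary queue length obeys
$$Q_{k+1}=(Q_k+A_k-S_k)^+ .$$
Take $X_k=(Q_k,S_{k-1})$, $Y_k=Q_{k+1}$, and $\omega=1$. Then $\theta$ is the total waiting time caused by one admission.

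The queue length is a geometrically ergodic birth–death chain with $P(Q\ge j)=\{(1-\mu)/\mu\}^j$, so Assumptions 1 and 2 hold. Its Poisson equation is solved by $F(q)=q(q+1)/(2\Delta)$, and $D=F(Q_1)-E[F(Q_1)\mid Q_0]$. Taking moments gives
$$v=4,\qquad\theta^\circ=\frac{\mu(1-\mu)}{\Delta^2},\qquad\Sigma=\frac{\mu(1-\mu)(1-\Delta^2)}{4\Delta^4}.$$
Table 1 evaluates the sharp sets at $\mu=0.55$, a load of about 91%.

**Table 1.** Total waiting time caused by one admission, in periods.

| Assumption | Identified set |
|---|---|
| No confounding | $99$ |
| $\Gamma=1.1$ and $\chi=0$ | $99\pm8.2$ |
| $\Gamma=1.1$ | $0\pm199.0$ |
| Limit as $\Gamma\downarrow1$ | $0\pm198.7$ |

One might hope to avoid this fragility by shortening the horizon. In a congested system, however, the effect of an admission lasts for a time of order $\Delta^{-2}$, so the horizon must be at least this long. The next result gives the amount of confounding that can then be tolerated.

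**Proposition 1 (Heavy traffic).** Let $\gamma=1-\Delta^2$. There are constants $c,C>0$ such that, for all small enough $\Delta$:

1. $\theta(\gamma)>0$ in every model in $\mathcal M(1+c\Delta)$.
2. $\theta(\gamma)<0$ in some model in $\mathcal M(1+C\Delta)$ whose hidden state acts directly on admissions only.

The proof is in Appendix E. The tolerable confounding is proportional to the spare capacity, so it vanishes in the systems where externalities are largest.

## 6 Conclusion

We found the identified set for the total effect of a decision on future jobs under bounded confounding with arbitrary memory and feedback. The set is an ellipsoid determined by the long-run fluctuations of the record, and it is centered at zero for every $\Gamma>1$. A claim about the sign of a long-run effect therefore needs more support than a claim that each decision is nearly unconfounded. Actual randomization, a limited horizon, or knowledge of the net sequential bias can supply that support.

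The results have limitations. They assume stationarity and concern small changes to the current policy. The constructed confounders persist for a number of jobs of order $(\Gamma-1)^{-2}$ or more when $\Gamma$ is near $1$. Knowing that hidden states reset sooner, for example between independent shifts, could narrow the sets. Finally, Theorem 2 is valid at every horizon, but its sharpness is established only in the limit of Theorem 3, where confounding is measured by partial $R^2$. We have not found a closed form for the sharp set at a fixed $\gamma<1$ under the odds constraint alone.

## References

Bojinov, I. and Shephard, N. (2019). Time series experiments and causal estimands: exact randomization tests and trading. *JASA* 114.

Bonvini, M., Kennedy, E., Ventura, V. and Wasserman, L. (2022). Sensitivity analysis for marginal structural models. arXiv:2210.04681.

Boruvka, A., Almirall, D., Witkiewitz, K. and Murphy, S. A. (2018). Assessing time-varying causal effect moderation in mobile health. *JASA* 113.

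Bruns-Smith, D. (2021). Model-free and model-based policy evaluation when causality is uncertain. *ICML*.

Bruns-Smith, D. and Zhou, A. (2023). Confounding-robust fitted-Q-iteration under observed Markovian marginals. arXiv:2302.00662.

Chen, D. L., Moskowitz, T. J. and Shue, K. (2016). Decision making under the gambler's fallacy. *Quarterly Journal of Economics* 131.

Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A. and Syrgkanis, V. (2022). Long story short: omitted variable bias in causal machine learning. NBER working paper.

David, J. C., Cochran, A. and Zayas-Cabán, G. (2023). Unveiling bias in sequential decision making: a causal inference approach for stochastic service systems. arXiv preprint.

Dechant, A. and Sasa, S. (2020). Fluctuation–response inequality out of equilibrium. *PNAS* 117.

Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *JASA* 118.

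Dupuis, P., Katsoulakis, M., Pantazis, Y. and Plecháč, P. (2016). Path-space information bounds for uncertainty quantification and sensitivity analysis of stochastic dynamics. *SIAM/ASA Journal on Uncertainty Quantification* 4.

Farias, V., Li, A., Peng, T. and Zheng, A. (2022). Markovian interference in experiments. *NeurIPS* 35.

Faust, J. and Leeper, E. (1997). When do long-run identifying restrictions give reliable results? *Journal of Business & Economic Statistics* 15.

Hannan, E. J. (1973). Central limit theorems for time series regression. *Zeitschrift für Wahrscheinlichkeitstheorie* 26.

Horstein, M. (1963). Sequential transmission using noiseless feedback. *IEEE Transactions on Information Theory* 9.

Kallus, N. and Zhou, A. (2020). Confounding-robust policy evaluation in infinite-horizon reinforcement learning. *NeurIPS* 33.

Kausik, C., Lu, Y., Tan, K., Makar, M., Wang, Y. and Tewari, A. (2022). Offline policy evaluation and optimization under confounding. arXiv:2211.16583.

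Lai, I. and Wager, S. (2026). Estimating dynamic infinitesimal policy effects under sequential unconfoundedness. arXiv:2604.05639.

Li, S., Johari, R., Kuang, X. and Wager, S. (2023). Experimenting under stochastic congestion. arXiv:2302.12093.

Lippi, M. and Reichlin, L. (1994). VAR analysis, nonfundamental representations, Blaschke matrices. *Journal of Econometrics* 63.

Namkoong, H., Keramati, R., Yadlowsky, S. and Brunskill, E. (2020). Off-policy policy evaluation for sequential decisions under unobserved confounding. *NeurIPS* 33.

Plagborg-Møller, M. and Wolf, C. (2022). Instrumental variable identification of dynamic variance decompositions. *Journal of Political Economy* 130.

Qian, T., Yoo, H., Klasnja, P., Almirall, D. and Murphy, S. A. (2021). Estimating time-varying causal excursion effects in mobile health with binary outcomes. *Biometrika* 108.

Schalkwijk, J. and Kailath, T. (1966). A coding scheme for additive noise channels with feedback I. *IEEE Transactions on Information Theory* 12.

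Shayevitz, O. and Feder, M. (2011). Optimal feedback communication via posterior matching. *IEEE Transactions on Information Theory* 57.

Shen, S., Bacak, V. and Kennedy, E. H. (2026). Sensitivity analysis for incremental effects, with application to a study of victimization & offending. arXiv:2601.17779.

Sims, C. A. (1972). The role of approximate prior restrictions in distributed lag estimation. *JASA* 67.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *JASA* 101.

Tan, Z. (2023). Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies. arXiv:2308.15725.

# Appendix

## A An Averaging Lemma

**Lemma A1.** Let $q_0$ be a fixed square-integrable function of the record. For each $n$, let $(J^n_k)_k$ be jointly stationary with the record. If $\sup_n\|J^n_0\|<\infty$ and $E|J^n_1-J^n_0|\to0$, then $\operatorname{Cov}(q_0,J^n_0)\to0$.

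**Proof.** By approximation in $L_2$, we may take $q_0$ bounded and centered. Let $\bar q$ be the average of its shifts $q_0,\dots,q_{N-1}$. Stationarity gives $E[q_0J^n_0]=N^{-1}\sum_{i<N}E[q_iJ^n_i]$. Therefore
$$|E[q_0J_0^n]|\le\|\bar q\|\,\|J^n_0\|+N\sup|q_0|\;E|J^n_1-J^n_0| .$$
Let $n\to\infty$ and then $N\to\infty$. The mean ergodic theorem gives $\|\bar q\|\to0$. ∎

## B Proof of Realization (Lemma 3)

Put $x_k=\beta b_k$, and take $\beta$ small enough that $|x_k|\sup|h|\le1/2$. Constants in $O(\cdot)$ terms involving $\beta$ may depend on $L$. Those in $O(r_L)$ terms do not.

**Step 1: Construct the stationary model.** Start with the record $Z$. Independently of it, take mutually independent variables $B_k\sim\text{Bernoulli}(p)$ and $\xi_k\sim N(0,1)$. Define
$$U_k=\begin{cases}T_{x_k}^{-1}(\xi_k),&B_k=1,\\ T_{x_k}^{-1}(U_{k+1}),&B_k=0.\end{cases}$$
The recursion terminates at the first $j\ge k$ with $B_j=1$. So $(Z,U)$ is stationary, and $Z$ has the required law by construction.

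Condition on all the $B_i$ and on $(\xi_i)_{i<k}$. Suppose the argument of $T_{x_i}^{-1}$ is standard normal and independent of $\mathcal F_{i+1}$, as it is when $i=j$. Then $U_i$ has density $(1+x_ih)\phi$ given $\mathcal F_{i+1}$. Since $E[x_i\mid\mathcal F_i]=0$, it has density $\phi$ given $\mathcal F_i$. Backward induction from $j$ gives both statements at $i=k$.

Let $\mathcal G_k^+$ be generated by $\mathcal F_k$, $U_k$, and $(B_i,\xi_i)_{i<k}$. It contains $\mathcal G_k$. We have shown three facts.

- $U_k$ is standard normal and independent of $\mathcal F_k\vee\sigma(B_i,\xi_i:i<k)$.
- $B_k$ is independent of $\mathcal G_k^+\vee\mathcal F_{k+1}$.
- By Bayes' rule, for integrable $\mathcal F_{k+1}$-measurable $G$,
$$E[G\mid\mathcal G_k^+]=E[G\mid\mathcal F_k]+\beta h(U_k)\,E[Gb_k\mid\mathcal F_k].\tag{7}$$

The mechanisms are therefore those described in Section 4.4.

Write $b^A=g(A-e)$. Equation (7) gives $\pi-e=\beta h(U)\,g\,e(1-e)$, whether we condition on $\mathcal G_0^+$ or on $\mathcal G_0$. The variable $h(U)$ is the conditional expectation of $U$ given its value clipped to $[-L,L]$, so it has mean zero and variance at most one. This proves property 1. It also gives $\eta=\alpha+O(\beta)$ uniformly and $E[\eta_0\mid\mathcal G_0^+]=0$.

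**Step 2: Express $M(\gamma)$ through the hidden state.** Take $m\in\mathcal H$ and put $q=E[bm\mid\mathcal F_0]$, so that $\|q\|\le\sup|b|\,\|m\|$. For $j\ge1$, equation (7) gives
$$\langle\mathcal P_0\eta_{-j},m\rangle=E[\eta_{-j}m]=\beta E[\eta_{-j}h(U_0)q].$$
Let $\Omega_j$ be the event $B_{-j}=\dots=B_{-1}=0$. The variable $\eta_{-j}1_{\Omega_j^c}$ is determined by $\mathcal F_0$ and $(B_i,\xi_i)_{i<0}$, which are independent of $U_0$. It therefore contributes nothing to the last expectation. Since $\Omega_j$ is independent of $Z$, the remaining term is at most a constant times $(1-p)^j\|m\|$. This proves property 2.

Put $V_0=\sum_{j\ge1}\gamma^j\eta_{-j}1_{\Omega_j}$, which is $\mathcal G_0^+$-measurable. Summing over $j$ gives
$$\langle M(\gamma),m\rangle=E[\eta m]+E[\beta Vh(U)q].\tag{8}$$
The variable $|V_0|$ is bounded by a multiple of a geometric variable, and
$$V_1=\gamma(1-B_0)(V_0+\eta_0).$$
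Thus $\|V\|^2=\gamma^2(1-p)(\|V\|^2+\bar v)$, and so
$$\|\beta V\|^2\le\beta^2\bar v/(1-\bar\gamma)\le2\bar v/s.\tag{9}$$

**Step 3: Introduce a test function.** Fix a smooth $\psi$ that is supported in $(-1,1)$ and equals $1$ on $[-1/2,1/2]$. Put $f(u)=u\,\psi(u/L)$ and $\mathcal Lf=(f''-uf')/2$. Define
$$r_L=\|(f-h)(U)\|+\|(f+2\mathcal Lf)(U)\|+|E[f'(U)]-1| .$$
All three terms come from the Gaussian tail $|U|>L/2$, where the functions involved grow at most linearly. Hence $r_L\to0$.

We have $\Phi(T_xu)=\Phi(u)+x\int_{-\infty}^uh\phi$. The integral is bounded, and it equals $-\phi(u)$ on $[-L,L]$. The function $f\circ\Phi^{-1}$ is smooth with compact support in $(0,1)$. Its Taylor expansion gives, uniformly in $u$,
$$f(T_xu)=f(u)-xf'(u)+\tfrac12x^2\{f''(u)+uf'(u)\}+O(|x|^3).\tag{10}$$

Let $J_k=\beta V_kf(U_k)$. By (9), it is bounded in $L_2$. When $B_0=0$, (10) gives $|J_1-J_0|\le C_L\beta\{1+(\beta+1-\gamma)|V_0|\}$. The event $B_0=1$ contributes $pE|J_0|$ to $E|J_1-J_0|$. Hence $E|J_1-J_0|\to0$, and Lemma A1 applies to $J$.

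Now let $\tilde q\in L_2(\mathcal F_0)$ be fixed, and let $\tilde f$ be either $h$ or $-2\mathcal Lf$. Since $U_0$ is independent of $\tilde q$, we have $\|(\tilde f-f)(U)\tilde q\|\le r_L\|\tilde q\|$. Together with (9) and Lemma A1, this gives
$$E[\beta V\tilde f(U)\tilde q]=E[J]\,E[\tilde q]+O(r_L\|\tilde q\|)+o(1).\tag{11}$$

**Step 4: Solve the balance equation.** Stationarity and the recursion for $V$ give
$$E[Vf(U)]=\bar\gamma\,E[(V+\eta)f(T_xU)].\tag{12}$$
Put $\nu=E[b^2\mid\mathcal F_0]$. By (7),
$$E[x\mid\mathcal G_0^+]=\beta^2\nu h(U),\qquad E[x^2\mid\mathcal G_0^+]=\beta^2\nu+O(\beta^3).$$
Since $h(u)=u$ on the support of $f$, (10) yields
$$E[f(T_xU)\mid\mathcal G_0^+]=f(U)+\beta^2\nu\,\mathcal Lf(U)+O(\beta^3).$$
Using (10) and (7) again, with $E[\eta\mid\mathcal G_0^+]=0$ and $\eta=\alpha+O(\beta)$,
$$E[\eta f(T_xU)]=-\beta\langle\alpha,b\rangle E[f'(U)]+O(\beta^2).$$
Substitute these two expressions into (12) and divide by $\beta\bar\gamma$. Because $(1-\bar\gamma)/\bar\gamma=\beta^2\{s/2+o(1)\}$, we obtain
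$$\tfrac s2E[J]=E[\beta V\nu\,\mathcal Lf(U)]-\langle\alpha,b\rangle E[f'(U)]+o(1).$$
By (11), the first term on the right is $-\tfrac12\|b\|^2E[J]+O(r_L)+o(1)$. Also,
$$s+\|b\|^2=v-\|\alpha-b\|^2+\|b\|^2=2\langle\alpha,b\rangle,$$
and this number is positive. Therefore $E[J]=-1+O(r_L)+o(1)$.

Finally, $E[q]=\langle b,m\rangle$, so (8) and (11) give
$$\langle M(\gamma),m\rangle=\langle\alpha,m\rangle-\langle b,m\rangle+O(r_L\|m\|)+o(1).$$
Since $\alpha-b=M^*$, this is property 3. ∎

## C Proof of the Identified Set (Theorem 1)

**Step 1: The outer bound.** By (2) and Lemma 1, $\|M(\gamma)\|^2\le v_\Gamma$. By (1), $(c'\theta(\gamma))^2\le v_\Gamma\|c'D(\gamma)\|^2$ for every $c$. As $\gamma\uparrow1$, $\theta(\gamma)\to\theta$ and $D(\gamma)\to D$ in $L_2$. Hence $\theta\in\mathcal E(v_\Gamma\Sigma)$.

**Step 2: Add a hidden bit.** Fix $\Gamma_0\in(1,\Gamma)$. Let $\pi_k^\pm$ have odds $\Gamma_0^{\pm1}e_k/(1-e_k)$, and let $w_k^\pm$ be the probabilities satisfying $w_k^+\pi_k^++w_k^-\pi_k^-=e_k$. Given $Z$, draw $I_k\in\{+,-\}$ independently across $k$ with
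$$P(I_k=i\mid Z)=w_k^i\left\{A_k\frac{\pi_k^i}{e_k}+(1-A_k)\frac{1-\pi_k^i}{1-e_k}\right\}.$$
Consider the enlarged record in which $X_k$ is replaced by $(X_k,I_k)$, and mark its quantities with a tilde. It is stationary and ergodic, being a stationary function of $Z$ and an independent i.i.d. sequence. Bayes' rule gives $\tilde e_k=\pi_k^{I_k}$. So Assumption 1 holds, and $\tilde v=v_{\Gamma_0}$ by Lemma 1.

Given $\mathcal F_{k+1}$, the variables $(I_j)_{j\le k}$ are independent of $Z$. Therefore
$$E[Y_\ell\mid\tilde{\mathcal F}_k]=E[Y_\ell\mid\mathcal F_k]+E[\mathcal P_kY_\ell\mid\tilde{\mathcal F}_k].$$
This shows that Assumption 2 carries over, with
$$\|\tilde{\mathcal P}_0Y_\ell\|\le2\|\mathcal P_0Y_\ell\|+\|\mathcal P_1Y_\ell\| .$$
The long-run covariance of $Y$ does not depend on the filtration, so $\tilde\Sigma=\Sigma$.

**Step 3: Attain a dense set.** Apply Lemma 3 to the enlarged record with $\gamma=1$ and $p\to0$. By property 2 and Lemma 2, the total effect is defined and equals $\langle\tilde M(1),\tilde D\rangle$. By property 3, taking $L$ large and then $p$ small brings it arbitrarily close to $\langle M^*,\tilde D\rangle$.

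The target $M^*$ may be any bounded element of $\tilde{\mathcal H}$ with $\|M^*\|^2<v_{\Gamma_0}$. Bounded elements are dense in $\tilde{\mathcal H}$, by truncating and subtracting the conditional mean. So these targets give a dense subset of $\mathcal E(v_{\Gamma_0}\Sigma)$.

Each such model is a causal model for the original record, with hidden state $(I_k,U_k)$ and the same lag effects. By property 1, its odds ratio and the reciprocal are at most $\Gamma_0\{1+O(\beta)\}$, which is below $\Gamma$ for small $p$. Letting $\Gamma_0\uparrow\Gamma$ shows that $\mathcal I(\Gamma)$ is dense in $\mathcal E(v_\Gamma\Sigma)$.

**Step 4: Fill the interior.** Choose between two models in $\mathcal M(\Gamma)$ with a single coin flip, and include the coin in every $U_k$. The law of the record is unchanged, the odds constraint holds, and the lag effects are averaged. So $\mathcal I(\Gamma)$ is convex. A convex set in $\mathbb R^d$ contains the relative interior of its closure. ∎

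## D Proof of the Sharp Transition (Theorem 3)

Let $\mathcal K$ be the set of $M\in\mathcal H$ with $\|M\|^2\le v$ that, if $\kappa<\infty$, also satisfy
$$\|M^A-\alpha\|^2\le\kappa(v-\|M\|^2).$$
The algebra leading to (6) gives
$$\mathcal K=\{(1-t)\alpha+\sqrt t\,m^A+m^N:\|m\|^2\le tv\}.$$
The claimed limit is therefore the image of $\mathcal K$ under $M\mapsto\langle M,D\rangle$.

**Step 1: Every cluster point lies in the claimed limit.** Take any sequence of admissible models and write $M_n=M(\gamma_n)$. The probabilities $\pi$ are uniformly bounded away from $0$ and $1$, and $E[(\pi-e)^2]\le\epsilon_n$. Hence $\bar v_n\to v$. By (2), every subsequence has a further subsequence along which $M_n$ converges weakly to some $M$ with $\|M\|^2\le v$. Along it, $\theta(\gamma_n)\to\langle M,D\rangle$. This settles the case $\kappa=\infty$.

Suppose $\kappa<\infty$, and put $J_k=(1-\gamma_n^2)R_k^2$. For bounded $g$, equation (3) and the Cauchy–Schwarz inequality give
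$$\langle M_n-\alpha,g(A-e)\rangle^2\le\frac{\epsilon_n}{1-\gamma_n^2}\,E[g^2e(1-e)J].$$
We check the conditions of Lemma A1. The $\eta_k$ are uniformly bounded martingale differences, so Azuma's inequality gives $E[W^4]=O\{(1-\gamma_n^2)^{-2}\}$. The same bound follows for $R$, and so $J$ is bounded in $L_2$. By (4),
$$R_1-R_0=\eta_0-M_n-(1-\gamma_n)R_0,$$
which is bounded in $L_2$. Hence
$$E|J_1-J_0|\le(1-\gamma_n^2)\,\|R_1-R_0\|\,\|R_1+R_0\|\to0 .$$
By (2), $E[J]=\bar v_n-\|M_n\|^2$. Lemma A1 and weak lower semicontinuity of the norm now give
$$\langle M-\alpha,g(A-e)\rangle^2\le\kappa\,\|g(A-e)\|^2\,(v-\|M\|^2).$$
Taking the supremum over bounded $g$ shows that $M\in\mathcal K$.

**Step 2: Every point of the claimed limit is approached.** If $\kappa=0$, use the model with no hidden state. Otherwise, the bounded $M^*$ with $s=v-\|M^*\|^2>0$ and $\|b^A\|^2/s<\kappa$ are dense in $\mathcal K$. Apply Lemma 3 to such an $M^*$, with $\gamma=\gamma_n$ and $p=(1-\gamma_n)^2$.

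Then $(1-\bar\gamma^2)/(1-\gamma_n^2)\to1$. By property 1, for large $n$ the model lies in $\mathcal M(\Gamma)$ and satisfies
$$E[\rho]\le(1-\bar\gamma^2)\|b^A\|^2/s\le\epsilon_n .$$
By property 3 and $D(\gamma_n)\to D$, the distance from $\langle M^*,D\rangle$ to $\mathcal I_n$ has limit superior $O(r_L)$. Since $L$ is arbitrary, this distance tends to zero.

The sets $\mathcal I_n$ are uniformly bounded and the claimed limit is compact, so the two steps give convergence in Hausdorff distance. ∎

## E Proof of the Heavy Traffic Threshold (Proposition 1)

**Step 1: Size of the nominal effect.** Let $F_\gamma(q)=\sum_{\ell\ge0}\gamma^\ell E[Q_\ell\mid Q_0=q]$, so that $D(\gamma)=F_\gamma(Q_1)-E[F_\gamma(Q_1)\mid Q_0]$. Two queues that start from $q$ and $q+1$ with the same inputs always differ by $0$ or $1$. Thus
$$0\le F_\gamma(q+1)-F_\gamma(q)\le\Delta^{-2},$$
and it follows that $\|D(\gamma)\|\le\Delta^{-2}$.

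If $q\ge3/\Delta$, Kolmogorov's inequality shows that the lower queue stays positive for $\lfloor\Delta^{-2}\rfloor$ steps with probability at least $1/2$. The queues differ by $1$ throughout that time, so $F_\gamma(q+1)-F_\gamma(q)\ge c_0\Delta^{-2}$ for some $c_0>0$. Since $P(Q\ge3/\Delta+1)\to\exp(-12)$, there is a $c_1>0$ such that, for small $\Delta$,
$$\theta^\circ(\gamma)=E\big[F_\gamma((Q+1-S)^+)-F_\gamma((Q-S)^+)\big]\ge c_1\Delta^{-2}.$$

**Step 2: Weak confounding.** For $\Gamma=1+c\Delta$, Theorem 2 applies with $t\le c^2/4$ and $v_\Gamma-v\le c^2\Delta^2$. It gives
$$\Delta^2\theta(\gamma)\ge(1-c^2/4)\,c_1-c\sqrt{1+\Delta^2},$$
which is positive for small $c$.

**Step 3: Reversal.** Apply Lemma 3 to the record consisting of the admissions alone, with $M^*=-\alpha/2$ and $p=\Delta^4$. For this record, every element of $\mathcal H$ is its own decision part. Here $b=3\alpha/2$ and $s=3v/4$, so property 1 gives $\rho\le3(1-\bar\gamma^2)$. Writing $M=M(\gamma)$, inequality (5) becomes
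$$\|M-\alpha\|^2\le3(v-\|M\|^2)+o(1).$$
Property 3 gives $\langle M,\alpha\rangle=-v/2+O(r_L)+o(1)$. Expanding the last display then yields $\|M\|^2\le v/4+O(r_L)+o(1)$. Hence
$$\|M+\alpha/2\|^2\le O(r_L)+o(1).$$

Now generate the service indicators independently of the admissions and the hidden state, and form the queue. This reproduces the law of the full record and leaves $\pi$, $\eta$, and $M$ unchanged. By (1) and Step 1,
$$\Delta^2\theta(\gamma)\le-c_1/2+\|M+\alpha/2\|,$$
which is negative for a large fixed $L$ and all small $\Delta$. Finally, $|\pi-1/2|\le C_L\beta=O(\Delta)$, so the model lies in $\mathcal M(1+C\Delta)$ for some $C$. ∎
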